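\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\ov{\overline}
\def\wh{\widehat}
\def\ve{\varepsilon}
\def\capa{{\rm cap}}
\def\din{\partial_{\rm in}}
\def\Bub{\mathit{Bub}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE COARSE GRAINING OF THE\\ BUBBLE SET FOR RANDOM INTERLACEMENTS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

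\begin{abstract}
We give a short proof of Sznitman's theorem on the coarse graining of the bubble set for random interlacements on $\IZ^d$, $d \ge 3$. This theorem is the step that yields the sharp large deviation upper bound on the probability that an excessive fraction of a large box is disconnected by the interlacements. We build the coarse grained set on a single scale, by a greedy rule. Its equilibrium potential is then controlled by a maximum principle that tolerates exceptional boundary sites, which we prove by compactness. The argument uses neither the method of enlargement of obstacles nor resonance sets, and relies only on textbook facts about harmonic and Sobolev functions.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

When the vacant set of random interlacements percolates, there are two ways for the interlacements to cut off unusually many sites of a large box. They can become denser in the bulk, or they can build thin walls around whole regions. The regions enclosed in this way form the {\it bubble set}. The walls may be extremely rough, and this makes their cost hard to evaluate. Sznitman evaluated it up to a dimension dependent factor in \cite{Szn21}, and removed this factor in \cite{Szn23}. The purpose of the present article is to give a much simpler proof of the main theorem of \cite{Szn23}.

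\medskip
Let us be more specific. Write $\cV^u$ for the vacant set at level $u$ of random interlacements on $\IZ^d$, $d \ge 3$, see \cite{Szn10}, and $\theta_0(u)$ for the probability that the origin is not in an infinite component of $\cV^u$. The function $\theta_0$ is non-decreasing. We work in the strongly percolative regime
\begin{equation}\label{0.1}
0 < u < \ov{u},
\end{equation}
with $\ov{u}$ as in (2.3) of \cite{Szn17}. Let $D_N = [-N,N]^d \cap \IZ^d$, and let $\cC^u_{2N}$ be the connected component of $S_{2N} = \{x \in \IZ^d;\, |x|_\infty = 2N\}$ in $\cV^u \cup S_{2N}$. The event of interest is
\begin{equation}\label{0.2}
\cA_N = \{|D_N \backslash \cC^u_{2N}| \ge \nu\, |D_N|\}, \quad \mbox{where $\nu \in [\theta_0(u),1)$}.
\end{equation}
Denote by $\wh{\theta}$ the function equal to $\theta_0$ on $[0,\ov{u})$ and to $1$ on $[\ov{u},\infty)$. It is shown in \cite{Szn23} that
\begin{align}
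& \limsup_N \; \frac{1}{N^{d-2}} \log \IP[\cA_N] \le - \wh{J}_{u,\nu}, \quad \mbox{where} \label{0.3}\\
& \wh{J}_{u,\nu} = \inf \Big\{ \frac{1}{2d} \int_{\IR^d} |\nabla \varphi|^2 dz; \; 0 \le \varphi \in D^1(\IR^d), \; \frac{1}{2^d} \int_{[-1,1]^d} \wh{\theta}\big((\sqrt{u} + \varphi)^2\big)\, dz \ge \nu \Big\}. \label{0.4}
\end{align}
Here $D^1(\IR^d)$ consists of the locally integrable $\varphi$ with square integrable gradient such that $\{|\varphi| > t\}$ has finite measure for all $t > 0$. It has since been proved in \cite{DGRST} that $\ov{u}$ equals the percolation threshold $u_*$, and as a result (\ref{0.3}) is sharp, see Remark \ref{rem5.2}.

\medskip
The bound (\ref{0.3}) is an application of the main result of \cite{Szn23}, which is Theorem 4.1 there and Theorem \ref{theo4.1} here. Roughly, it says the following. Given any $a < 1$, outside a negligible event one can choose a union $C_\omega$ of well-separated boxes of size $L_0 \simeq N^{1/(d-1)}$, each of them heavily visited by the interlacements, in such a way that
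\begin{equation}\label{0.5}
\begin{array}{l}
\mbox{$C_\omega$ has only $\exp\{o(N^{d-2})\}$ possible values, and its equilibrium potential}\\
\mbox{$h_{C_\omega}$ is at least $a$ on the bubble set, apart from a small fraction of $D_N$.}
\end{array}
\end{equation}
In \cite{Szn21} this was obtained for one value $a = c_0(d)$. The difficulty lies in taking $a$ close to $1$.

\medskip
The proof in \cite{Szn23} arranges for a Wiener-type criterion to hold on many scales. It sorts nearly macroscopic boxes into three types. Two of them are handled with the capacity and volume estimates of the {\it method of enlargement of obstacles} \cite{Szn98}. The third requires the {\it resonance sets} behind the solidification estimates of Nitzschner and Sznitman \cite{NS20}, see also \cite{CN21}. The boxes of $C_\omega$ are then extracted with the help of isoperimetric inequalities, projection arguments and a theorem of Asselah and Schapira \cite{AS}. Solidification estimates have recently been extended in \cite{CLN} and applied to further models in \cite{CMN}, but we know of no other proof of (\ref{0.5}).

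\medskip
Our proof has two steps. The bubble set is essentially contained in a random set $\cU_0$, and the boxes along the boundary of $\cU_0$ are, with few exceptions, eligible for $C_\omega$.

In the first step we pick eligible boxes one at a time. We pick a box when it is well separated from the earlier ones and their equilibrium potential is below $1 - \delta$ somewhere on it. Each pick raises the capacity by at least $c\, \delta^2 L_0^{d-2}$, so the procedure stops after $O((N/L_0)^{d-2})$ picks. At that point $h_{C_\omega} \ge 1 - \delta$ on the boundary of $\cU_0$, except at $o(N^{d-1})$ sites.

If there were no exceptional sites, the maximum principle would give $h_{C_\omega} \ge 1-\delta$ throughout $\cU_0$. The second step shows that $o(N^{d-1})$ exceptional sites have a negligible effect on average, whatever the shape of $\cU_0$. We rescale the subharmonic function $f = (1 - \delta - h_{C_\omega})_+$ together with $f\, 1_{\cU_0}$, and take subsequential limits $F$ and $V$. The jumps of $f \,1_{\cU_0}$ disappear in the limit, so that $V$ is a Sobolev function. Since $V(F-V) = 0$ and $F$ is subharmonic,
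\begin{equation}\label{0.6}
\int |\nabla V|^2 \,dz = \int \nabla F \cdot \nabla V \,dz \le 0,
\end{equation}
and $V$ vanishes. The sets $\cU_0$ themselves need not converge, and their geometry is never examined.

\medskip
Both steps adapt known ideas. Extracting a number of boxes proportional to the capacity is the theme of \cite{AS}, where a random selection retains a fixed fraction of the capacity. Greedy rules that add mass where the potential is too low are classical and go back at least to Leja \cite{Lej57}. Passing to a Sobolev limit when the jumps become negligible is a device of De Giorgi, Carriero and Leaci \cite{DCL89} for free discontinuity problems, see also Ambrosio's compactness theorem in Chapter 4 of \cite{AFP}. Finally, (\ref{0.6}) is the usual energy proof of the weak maximum principle. The random sets and the statement of Theorem \ref{theo4.1} are taken from \cite{NS20}, \cite{Szn21}, \cite{Szn23}.

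\medskip
The article is organized as follows. Section 1 lists the classical facts that we use and defines the bubble set. Sections 2 and 3 carry out the two steps above, and are deterministic. Section 4 combines them to prove Theorem \ref{theo4.1}. Section 5 deduces (\ref{0.3}). This deduction rests, as it does in \cite{Szn23}, on Theorem 4.3 of \cite{Szn21}.

\medskip
Constants $c, c'$ are positive, depend only on $d$, and may vary from line to line. The constants $c_1, c_2$ also depend only on $d$ and keep their values.

\section{Notation, classical facts, and random sets}

This section contains everything that the proof of Theorem \ref{theo4.1} takes from elsewhere: five standard facts, numbered (\ref{1.1}) -- (\ref{1.5}), and the definitions of the random sets.

\medskip
Distances on $\IZ^d$ are measured in the supremum norm, and $B(x,r)$ is the closed ball with center $x$ and radius $r$. We write $b_1, \dots, b_d$ for the canonical basis, so that the neighbors of $x$ are the sites $x \pm b_j$. The inner boundary $\din A$ of $A \subseteq \IZ^d$ is the set of sites of $A$ with a neighbor outside $A$. A box of size $L$ with base point $x$ is the set $(x + [0,L)^d) \cap \IZ^d$. For functions $f,g$ on $\IZ^d$ we set
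\begin{align*}
\cL f(x) & = \frac{1}{2d} \sum_{j=1}^d \big(f(x+b_j) + f(x-b_j) - 2f(x)\big),\\
\cE(f,g) & = \frac{1}{2d} \sum_{x \in \IZ^d} \sum_{j=1}^d \big(f(x+b_j) - f(x)\big)\big(g(x+b_j) - g(x)\big),
\end{align*}
and we call $f$ {\it subharmonic} when $\cL f \ge 0$ on all of $\IZ^d$.

\medskip
For a finite set $A$, the equilibrium potential $h_A(x)$ is the probability that simple random walk started at $x$ ever visits $A$ (so $h_\emptyset = 0$). It equals $1$ on $A$ and tends to $0$ at infinity. The equilibrium measure $e_A = -\cL h_A$ is non-negative and vanishes outside $A$. Its total mass is the capacity $\capa(A)$, which is non-decreasing in $A$. For finite $A, A'$, summation by parts gives
\begin{equation}\label{1.1}
\cE(h_A, h_{A'}) = \sum_{x \in A} e_A(x)\, h_{A'}(x), \quad \mbox{which equals $\capa(A)$ when $A \subseteq A'$}.
\end{equation}
The capacity of a box of size $L$ is of order $L^{d-2}$, see (2.16), p.~53 of \cite{Law91}. Thus
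\begin{equation}\label{1.2}
\capa(B) \ge c\, L^{d-2} \;\; \mbox{for a box $B$ of size $L$}, \quad \mbox{and} \quad \capa\big(B(0,4N)\big) \le c_1 N^{d-2}.
\end{equation}
Harnack's inequality, see Theorem 6.3.9 of \cite{LL10}, states that for $L \ge 1$,
\begin{equation}\label{1.3}
\mbox{if $f \ge 0$ on $\IZ^d$ and $\cL f = 0$ on $B(x,2L)$, then} \;\; \min_{B(x,L)} f \ge c \max_{B(x,L)} f.
\end{equation}
We also need two facts about functions on $\IR^d$, whose derivatives are understood in the sense of distributions. The first is the compactness theorem for functions of bounded variation, see Theorem 3.23 of \cite{AFP}:
\begin{equation}\label{1.4}
\begin{array}{l}
\mbox{if the gradients of $W_n\colon \IR^d \to [0,1]$ are measures whose total variations on}\\
\mbox{each cube are bounded in $n$, then a subsequence of $(W_n)$ converges a.e.}
\end{array}
\end{equation}
The second is the locality of the gradient, see Lemma 7.7 of \cite{GT}:
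\begin{equation}\label{1.5}
\mbox{if $W$ and $\nabla W$ are locally integrable, then $\nabla W = 0$ a.e.~on $\{W = 0\}$.}
\end{equation}

\medskip
We turn to the random sets, for which we keep the notation of \cite{Szn23}. We fix
\begin{equation}\label{1.6}
0 < u < \gamma < \beta < \alpha < \ov{u}, \quad K \ge 100, \quad \ov{K} = 2K+3.
\end{equation}
Let $L_0$ be the integer part of $N^{1/(d-1)}$, and $L_1$ the largest multiple of $L_0$ not exceeding $(N^2 \log N)^{1/d}$. Thus, as $N \to \infty$,
\begin{equation}\label{1.7}
L_0^{d-1} \le N, \quad L_1^d \le N^2 \log N, \quad \log N = o(L_0), \quad L_0 = o(L_1).
\end{equation}
For $i = 0,1$, a {\it $B_i$-box} is a box of size $L_i$ with base point in $L_i \IZ^d$. Two $B_0$-boxes are adjacent when their base points differ by some $\pm L_0 b_j$. To a box $B_0$ with base point $z$ one attaches the box $D_0 = z + [-3L_0, 4L_0)^d$, and the number $N_u(D_0)$ of excursions from $D_0$ to the outer boundary of $z + [-KL_0 + 1, KL_0 - 1)^d$ made by the interlacement trajectories of level at most $u$. Each $B_0$-box is moreover either {\it $(\alpha,\beta,\gamma)$-good} or {\it $(\alpha,\beta,\gamma)$-bad}, according to a criterion on excursions given in (2.11) -- (2.13) of \cite{Szn17}. The content of this criterion plays no role below, and we simply say good or bad.

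\medskip
Call $B_0$ {\it open} if it is good and $N_u(D_0) < \beta\, \capa(D_0)$, and {\it exterior} if it does not meet $[-3N,3N]^d$. The set $\cU_1$ is the union of the exterior boxes and of the boxes from which a path of adjacent open boxes leads to a box adjacent to an exterior one. We put $\cU_0 = \IZ^d \backslash \cU_1$, and call {\it boundary box} a $B_0$-box of $\cU_0$ adjacent to a $B_0$-box of $\cU_1$. Exterior boxes lie in $\cU_1$, and so does any open box adjacent to a box of $\cU_1$. Therefore
\begin{align}
& \mbox{every $B_0$-box of $\cU_0$ meets $[-3N,3N]^d$, so that $\cU_0 \subseteq B(0,4N)$,} \label{1.8}\\
& \mbox{every good boundary box satisfies $N_u(D_0) \ge \beta\, \capa(D_0)$.} \label{1.9}
\end{align}
For a box $B_1$ with base point $z$, let ${\rm Deep}\, B_1 = (z + [3L_0, L_1 - 3L_0)^d) \cap \IZ^d$. The {\it bubble set} $\Bub$ is the union of the boxes $B_1 \subseteq D_N$ such that ${\rm Deep}\, B_1 \subseteq \cU_0$. Since $|B_1 \backslash {\rm Deep}\, B_1| \le 6d\, L_0 L_1^{d-1}$, one has
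\begin{equation}\label{1.10}
|\Bub \,\backslash\, \cU_0| \le 6d \,\frac{L_0}{L_1}\, |D_N|.
\end{equation}
Finally, we fix a non-negative function $\rho$ with $\lim_{L \to \infty} \rho(L) = 0$, and consider the event
\begin{equation}\label{1.11}
\cB_N = \{\mbox{more than $\rho(L_0)\, N^{d-2}$ bad $B_0$-boxes meet $[-3N,3N]^d$}\}.
\end{equation}
In \cite{Szn23}, and in Section 5 below, $K$ is large and $\rho$ is the function from Lemma 1.4 of \cite{Szn21}, for which $N^{2-d} \log \IP[\cB_N] \to -\infty$. Theorem \ref{theo4.1} holds for any $\rho$ as above.

\section{Greedy selection of boxes}

In this section we show that any collection of $B_0$-boxes in $B(0,4N)$ has a small, well-separated sub-collection whose equilibrium potential is close to $1$ on all the boxes not ruled out by the separation. This is Proposition \ref{prop2.2}. It rests on a lower bound for the capacity gained by adding a set.

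\begin{lemma}\label{lem2.1}
For finite subsets $C$ and $B \ne \emptyset$ of $\IZ^d$,
\begin{equation}\label{2.1}
\capa(C \cup B) - \capa(C) \ge \capa(B)\, \min_B\, (1 - h_C)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w = h_{C \cup B} - h_C$, so that $w = 1 - h_C$ on $B$. By (\ref{1.1}),
\[
\cE(w,w) = \capa(C \cup B) - \capa(C) \quad \mbox{and} \quad \cE(h_B,w) = \sum_{x \in B} e_B(x)\, w(x) \ge \capa(B) \min_B\, (1-h_C).
\]
The claim follows from the Cauchy-Schwarz inequality $\cE(h_B,w)^2 \le \capa(B)\, \cE(w,w)$.
\end{proof}

We say that two $B_0$-boxes are {\it close} when their base points are at distance less than $\ov{K} L_0$. Each box is close to itself, and to at most $(3\ov{K})^d$ boxes in all.

\begin{proposition}\label{prop2.2}
Let $\delta \in (0,1)$ and let $\cG$ be a collection of $B_0$-boxes contained in $B(0,4N)$. There is a sub-collection $\cC \subseteq \cG$, with union $C$, such that
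\begin{align}
& \mbox{no two distinct boxes of $\cC$ are close,} \label{2.2}\\
& |\cC| \le c_2\, \delta^{-2} (N/L_0)^{d-2}, \label{2.3}\\
& \mbox{$h_C \ge 1 - \delta$ on every box of $\cG$ that is close to no box of $\cC$.} \label{2.4}
\end{align}
\end{proposition}

\begin{proof}
Start with $\cC = \emptyset$. As long as some box of $\cG$ violates (\ref{2.4}), add to $\cC$ the first such box in the lexicographic order of base points. No box is added twice, so the procedure stops, and then (\ref{2.2}) and (\ref{2.4}) hold.

Consider a step at which the current union is $C$ and the box $B_0$ with base point $z$ is added. As $B_0$ is close to no earlier box and $\ov{K} \ge 3$, the set $C$ does not meet $B(z,2L_0)$. The non-negative function $1 - h_C$ is thus harmonic on $B(z,2L_0)$, and it exceeds $\delta$ at some site of $B_0 \subseteq B(z,L_0)$. By (\ref{1.3}) it is at least $c\,\delta$ on $B_0$. Hence (\ref{2.1}) and (\ref{1.2}) give
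\[
\capa(C \cup B_0) - \capa(C) \ge c'\, \delta^2 L_0^{d-2}.
\]
By (\ref{1.2}) the capacity never exceeds $c_1 N^{d-2}$, and (\ref{2.3}) follows.
\end{proof}

\section{A maximum principle for rough sets}

The object of this section is Proposition \ref{prop3.1}. It says that a bounded subharmonic function is small on average over a set $U$ as soon as its sum over the boundary of $U$ is small compared to $N^{d-1}$. The point is that no regularity of $U$ is assumed, and no bound on the size of its boundary.

\begin{proposition}\label{prop3.1}
For each $\kappa > 0$ there is an $\eta = \eta(d,\kappa) > 0$ with the following property. Let $N \ge 1/\eta$, let $U$ be any subset of $B(0,4N)$, and let $f\colon \IZ^d \to [0,1]$ be subharmonic with $\cE(f,f) \le c_1 N^{d-2}$. Then
\begin{equation}\label{3.1}
\sum_{x \in \din U} f(x) \le \eta\, N^{d-1} \quad \mbox{implies} \quad \sum_{x \in U} f(x) \le \kappa\, N^d.
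\end{equation}
\end{proposition}

\begin{proof}
Suppose that the claim fails for some $\kappa$. Then, for $N$ in a sequence tending to infinity, there are $U_N$ and $f_N$ as in the statement with
\begin{equation}\label{3.2}
N^{1-d} \sum_{\din U_N} f_N \to 0 \quad \mbox{and} \quad N^{-d} \sum_{U_N} f_N > \kappa.
\end{equation}
We tile $\IR^d$ by the cells $N^{-1}(x + [0,1)^d)$, $x \in \IZ^d$. Let $F_N$ and $V_N$ be the functions on $\IR^d$ equal to $f_N(x)$ and to $f_N(x)\, 1_{U_N}(x)$ respectively on the cell of $x$. They take values in $[0,1]$, and
\begin{equation}\label{3.3}
V_N\,(F_N - V_N) = 0, \qquad V_N = 0 \;\; \mbox{outside $[-5,5]^d$}, \qquad \int V_N \,dz \ge \kappa.
\end{equation}

\medskip
We first bound the difference quotients $\partial^N_j W(z) = N\big(W(z + b_j/N) - W(z)\big)$, $1 \le j \le d$, of these two functions. The energy bound gives
\begin{equation}\label{3.4}
\|\partial_j^N F_N\|_{L^2}^2 \le 2d\, N^{2-d}\, \cE(f_N,f_N) \le 2d\, c_1 .
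\end{equation}
Now consider $\partial_j^N V_N$ on the cell of $x$. If both $x$ and $x + b_j$ lie in $U_N$, it equals $\partial_j^N F_N$. If neither does, it vanishes. If exactly one of them does, say $y$, then $y \in \din U_N$ and $|\partial_j^N V_N| = N f_N(y)$. Collecting the cells of this last kind in a term $Q_{N,j}$, we obtain
\begin{equation}\label{3.5}
\partial_j^N V_N = P_{N,j} + Q_{N,j}, \quad |P_{N,j}| \le |\partial_j^N F_N|, \quad \|Q_{N,j}\|_{L^1} \le 2 N^{1-d} \sum_{\din U_N} f_N \to 0.
\end{equation}

\medskip
Next we pass to the limit. When $W$ is constant on cells, $\partial_j W$ is a measure carried by the faces orthogonal to $b_j$. Its total variation on the face between the cells of $x$ and $x + b_j$ is the integral of $|\partial^N_j W|$ over the cell of $x$. By (\ref{3.4}) and (\ref{3.5}), the functions $\partial^N_j F_N$ and $\partial^N_j V_N$ are bounded in $L^1$ on each cube. So (\ref{1.4}) applies, and along a subsequence $F_N \to F$ and $V_N \to V$ almost everywhere. The limits take values in $[0,1]$, and (\ref{3.3}) yields
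\begin{equation}\label{3.6}
V\,(F - V) = 0 \;\; \mbox{a.e.}, \qquad V = 0 \;\; \mbox{a.e.~outside $[-5,5]^d$}, \qquad \int V \,dz \ge \kappa.
\end{equation}
Let $\psi \in C_c^\infty(\IR^d)$. Moving the difference quotient onto $\psi$ and using dominated convergence, we see that $\int \psi\, \partial_j^N V_N\, dz \to - \int V\, \partial_j \psi \,dz$. By (\ref{3.4}) and (\ref{3.5}), it follows that
\[
\Big| \int V\, \partial_j \psi \,dz \Big| \le \limsup_N \big( \|P_{N,j}\|_{L^2} \|\psi\|_{L^2} + \|Q_{N,j}\|_{L^1} \|\psi\|_{L^\infty} \big) \le \sqrt{2d\, c_1}\; \|\psi\|_{L^2}.
\]
The same bound holds for $F$, by (\ref{3.4}) alone. Hence $\nabla V$ and $\nabla F$ belong to $L^2(\IR^d)$.

\medskip
Finally we use subharmonicity. For every $z \in \IR^d$,
\[
N^2 \sum_{j=1}^d \big(F_N(z + b_j/N) + F_N(z - b_j/N) - 2F_N(z)\big) \ge 0.
\]
We integrate this against a non-negative $\psi \in C_c^\infty(\IR^d)$, move the differences onto $\psi$, and let $N \to \infty$. The result is $\int F\, \Delta \psi \,dz \ge 0$, that is, $\int \nabla F \cdot \nabla \psi \,dz \le 0$. The mollifications of $V$ are such functions $\psi$, and their gradients converge to $\nabla V$ in $L^2$. Therefore
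\begin{equation}\label{3.7}
\int \nabla F \cdot \nabla V \,dz \le 0.
\end{equation}
By (\ref{3.6}), at almost every point either $V$ or $F - V$ vanishes. Applying (\ref{1.5}) to both functions, we find that $\nabla V \cdot \nabla (F - V) = 0$ almost everywhere. Thus (\ref{3.7}) reads $\int |\nabla V|^2 dz \le 0$, and $V$ is a.e.~constant. This contradicts the last two statements of (\ref{3.6}).
\end{proof}

\section{Coarse graining of the bubble set}

We now prove the main result, which is Theorem 4.1 of \cite{Szn23}. The set $C_\omega$ is the output of Proposition \ref{prop2.2} for the good boundary boxes. Properties i) -- iv) below come from the construction and from the bound on the number of selected boxes. Property v) comes from Proposition \ref{prop3.1}.

\begin{theorem}\label{theo4.1}
Let $a \in (0,1)$ and $\ve > 0$, let $u,\alpha,\beta,\gamma,K$ satisfy (\ref{1.6}), and let $\cB_N$ be as in (\ref{1.11}). For large $N$ there is a random union of $B_0$-boxes $C_\omega \subseteq [-4N,4N]^d$, defined on $\cB_N^c$, such that
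\begin{equation}\label{4.1}
\left\{ \begin{array}{rl}
{\rm i)} & \mbox{each $B_0 \subseteq C_\omega$ is $(\alpha,\beta,\gamma)$-good and has $N_u(D_0) \ge \beta\, \capa(D_0)$,}\\[0.7ex]
{\rm ii)} & \mbox{distinct $B_0$-boxes of $C_\omega$ have base points at distance at least $\ov{K} L_0$,}\\[0.7ex]
{\rm iii)} & \mbox{$C_\omega$ ranges over a deterministic family $\cS_N$ with $\log |\cS_N| = o(N^{d-2})$,}\\[0.7ex]
{\rm iv)} & \mbox{at most $\ve\, |D_N|$ sites are within distance $2 \ov{K} L_1$ of $C_\omega$,}\\[0.7ex]
{\rm v)} & |\{x \in \Bub;\; h_{C_\omega}(x) < a\}| \le \ve\, |D_N|.
\end{array} \right.
\end{equation}
\end{theorem}

\begin{proof}
Set $\delta = (1-a)/2$, and let $\cG$ be the collection of good boundary boxes. By (\ref{1.8}) we can apply Proposition \ref{prop2.2} to $\cG$. We call $\cC$ the sub-collection produced in its proof and $C_\omega$ its union. The set $C_\omega$ is a deterministic function of $\cG$, hence measurable. It satisfies i) by (\ref{1.9}), and ii) by (\ref{2.2}). Moreover, by (\ref{2.3}) and (\ref{1.7}),
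\begin{equation}\label{4.2}
|\cC| \le m_N \stackrel{\rm def}{=} c_2\, \delta^{-2} (N/L_0)^{d-2}, \quad \mbox{and} \quad m_N \log N = o(N^{d-2}).
\end{equation}
Let $\cS_N$ be the family of unions of at most $m_N$ many $B_0$-boxes of $B(0,4N)$. It has at most $(1 + (8N+1)^d)^{m_N}$ elements, which gives iii). The number of sites within distance $2\ov{K} L_1$ of $C_\omega$ is, for large $N$, at most
\[
m_N\, (5 \ov{K} L_1)^d \le (5\ov{K})^d \,N^2\, m_N \log N = o(N^d),
\]
which gives iv).

\medskip
To prove v) we consider
\[
f = \max\{1 - \delta - h_{C_\omega},\, 0\}.
\]
This function takes values in $[0,1]$. It is subharmonic, as a maximum of two subharmonic functions. Its increments are bounded in absolute value by those of $h_{C_\omega}$, so that $\cE(f,f) \le \capa(C_\omega) \le c_1 N^{d-2}$, by (\ref{1.1}) and (\ref{1.2}).

Let $x \in \din\, \cU_0$ be such that $f(x) > 0$, and let $B_0$ be the box containing $x$. Then $B_0$ is a boundary box and $x \in \din B_0$. Since $h_{C_\omega}(x) < 1 - \delta$, it follows from (\ref{2.4}) that $B_0$ is either bad or close to a box of $\cC$. On $\cB_N^c$ there are at most $\rho(L_0) N^{d-2}$ boundary boxes of the first kind, by (\ref{1.8}) and (\ref{1.11}), and at most $(3\ov{K})^d\, m_N$ of the second kind. As $|\din B_0| \le 2d\, L_0^{d-1} \le 2d\,N$, we find that on $\cB_N^c$
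\begin{equation}\label{4.3}
\sum_{x \in \din \cU_0} f(x) \le 2d\, N \big( \rho(L_0)\, N^{d-2} + (3\ov{K})^d\, m_N \big).
\end{equation}
The right member is deterministic, and it is $o(N^{d-1})$ by (\ref{4.2}) and because $\rho(L_0) \to 0$. So for large $N$, everywhere on $\cB^c_N$, Proposition \ref{prop3.1} applies with $U = \cU_0$ and $\kappa = \ve \delta/2$. Since $f > \delta$ on $\{h_{C_\omega} < a\}$, it yields
\begin{equation}\label{4.4}
|\{x \in \cU_0;\; h_{C_\omega}(x) < a\}| \le \frac{1}{\delta} \sum_{x \in \cU_0} f(x) \le \frac{\ve}{2}\, N^d \le \frac{\ve}{2}\, |D_N|.
\end{equation}
By (\ref{1.10}) and (\ref{1.7}), we also have $|\Bub \,\backslash\, \cU_0| \le \frac{\ve}{2}\, |D_N|$ for large $N$. This proves v).
\end{proof}

\begin{remark}\label{rem4.2}
1) The proof gives slightly more than (\ref{4.1}). The set $C_\omega$ does not depend on $\ve$, it consists of at most $4c_2 (1-a)^{-2} (N/L_0)^{d-2}$ boxes, and by (\ref{4.4}) its potential is controlled on the whole of $\cU_0$.

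\medskip\noindent
2) Because Proposition \ref{prop3.1} is proved by compactness, we get no explicit value for how large $N$ must be. The statement in \cite{Szn23} does not provide one either. \hfill $\square$
\end{remark}

\section{The asymptotic upper bound}

In this last section we deduce (\ref{0.3}), which is Theorem 5.1 of \cite{Szn23}. We use the same input from \cite{Szn21} as that article does. The passage to the limit $a \to 1$, done there by compactness, is replaced by a scaling inequality.

\medskip
Let $u$ and $\nu$ be as in (\ref{0.1}), (\ref{0.2}). For $a \in (0,1)$ set
\begin{equation}\label{5.1}
\theta^{(a)}(v) = \left\{ \begin{array}{ll}
\theta_0(v), & \mbox{if $\sqrt{v} < \sqrt{u} + a\,(\sqrt{\ov{u}} - \sqrt{u})$,}\\[0.5ex]
1, & \mbox{otherwise,}
\end{array} \right.
\end{equation}
and define $J^{(a)}_{u,\nu}$ by (\ref{0.4}) with $\theta^{(a)}$ in place of $\wh{\theta}$. Say that $a$ is {\it admissible} if the conclusion of Theorem \ref{theo4.1} holds with this $a$, for all $\ve > 0$, all $u, \alpha,\beta,\gamma$ as in (\ref{1.6}), all large $K$, and $\rho$ as below (\ref{1.11}). Theorem 3.1 of \cite{Szn21} provides one admissible number $c_0$, and Theorem 4.3 of \cite{Szn21} converts an admissible number into a bound on $\IP[\cA_N]$. In the form in which it is used in (5.6) of \cite{Szn23}, the latter theorem states that
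\begin{equation}\label{5.2}
\mbox{if $a$ is admissible, then} \;\; \limsup_N \; \frac{1}{N^{d-2}} \log \IP[\cA_N] \le - J^{(a)}_{u,\nu}.
\end{equation}

\begin{theorem}\label{theo5.1}
For $0 < u < \ov{u}$ and $\nu \in [\theta_0(u),1)$,
\begin{equation}\label{5.3}
\limsup_N \; \frac{1}{N^{d-2}} \log \IP[\cA_N] \le - \wh{J}_{u,\nu}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{theo4.1}, every $a \in (0,1)$ is admissible. Further, for all $t \ge 0$,
\[
\wh{\theta}\big((\sqrt{u} + t/a)^2\big) \ge \theta^{(a)}\big((\sqrt{u} + t)^2\big).
\]
Indeed, if $t \ge a(\sqrt{\ov{u}} - \sqrt{u})$, the left member equals $1$. Otherwise the right member equals $\theta_0((\sqrt{u} + t)^2)$, and we use that $\wh{\theta} \ge \theta_0$ and that $\theta_0$ is non-decreasing. So when $\varphi$ satisfies the constraints defining $J^{(a)}_{u,\nu}$, the function $\varphi/a$ satisfies those defining $\wh{J}_{u,\nu}$. Hence $J^{(a)}_{u,\nu} \ge a^2\, \wh{J}_{u,\nu}$, and (\ref{5.3}) follows from (\ref{5.2}) as $a \to 1$.
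\end{proof}

\begin{remark}\label{rem5.2}
1) Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST} have shown that $\ov{u} = u_*$. As they point out, the bound (\ref{5.3}) then matches the lower bound obtained in \cite{SznBulk}, \cite{SznC1}. Thus $N^{2-d} \log \IP[\cA_N]$ converges to $-\wh{J}_{u,\nu}$ for all $0 < u < u_*$ and $\nu \in [\theta_0(u),1)$.

\medskip\noindent
2) The proof of Theorem \ref{theo4.1} uses nothing about random interlacements beyond (\ref{1.8}) -- (\ref{1.11}). It therefore applies to any model in which $\cU_1$ is defined by a similar exploration with boxes, such as the level sets of the Gaussian free field. To obtain a large deviation bound there one also needs the counterpart of (\ref{5.2}), which we do not address. \hfill $\square$
\end{remark}

\end{document}
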